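\documentclass[pra,11pt,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{procedure}{Procedure}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cin}{\mathcal{C}_{\rm in}}
\newcommand{\Cout}{\mathcal{C}_{\rm out}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\Qin}{\mathcal{Q}_{\rm in}}
\newcommand{\dind}{d_{\rm ind}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Graph Concatenation with Nonlinear Inner Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graph concatenation builds a codeword stabilized (CWS) quantum code with the
product distance from a graph and a classical concatenated code. The known
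construction requires a linear inner code. We extend it to every CWS inner
code and to arbitrary classical outer codes, and we determine what the
extension costs. No additional qupits are needed up to a threshold distance,
which we locate to within a factor quadratic in the inner length. Above the
threshold, a number of additional qupits proportional to the distance, up to
a logarithm, always suffices, and a proportional number can be necessary.
Our codes are not obtained by composing two quantum encoders. We show that,
in general, no CWS code can be obtained that way from a nonadditive inner code.
\end{abstract}

\maketitle

\section{Introduction}

A codeword stabilized (CWS) quantum code is specified by a graph and a
classical code \cite{CSSZ,CZC}. Linear classical codes give the stabilizer
codes. Nonlinear ones give many nonadditive codes that are larger than the
best known stabilizer codes, among them $((5,6,2))$, $((9,12,3))$ and the
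quantum Goethals--Preparata codes \cite{RHSS,Yu,GR}.

Concatenation is a standard way to pass from short codes to long ones.
Beigi, Chuang, Grassl, Shor and Zeng \cite{BCGSZ} showed that it respects the
CWS description, provided that the inner classical code $\Cin$ is linear.
The classical code of the result is the classical concatenation
$\Cin\sqsubset\Cout$, and its graph is computed by generalized local
complementation. The distance is at least the product $dd'$ of the inner and
outer distances. The linearity hypothesis excludes all the codes named above.

Other work leaves this restriction in place or pays for lifting it.
Wu, Cheng and Zeng \cite{WCZ} extend the rule to other Clifford encoders,
still for stabilizer inner codes. The generalized concatenated codes of
\cite{GSSSZ,GSZ} allow nonlinear ingredients and classical outer codes, but
their graph is a disjoint union of inner graphs, and their distance guarantee
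never exceeds the inner length. Kapshikar and Kundu \cite{KK} attach an
explicit graph to a linear code at the price of a quadratic increase in
length. Aswanth and Kashyap \cite{AK} keep the length by using a random graph,
again for linear codes.

We remove the linearity hypothesis. Let $p$ be prime, and let
$\Qin=(\Gin,\Cin)$ be any $((n,K,d))_p$ CWS code with $K,d\ge2$. Let $\Cout$
be any \emph{classical} code of length $n'\ge2$ and distance $d'$ over $K$
letters. Put
\begin{equation}\label{eq:par}
N=nn',\qquad \Delta=\Cin-\Cin,\qquad \eta=1-\frac{|\Delta|}{p^n},\qquad
\Phi=\eta n'+\sqrt{n'} .
\end{equation}
The symbols $c_p,C_p$ denote positive constants that depend only on $p$.

\medskip
\noindent\textbf{Main Result:} {\it
\begin{enumerate}
\item If $dd'\le c_p\Phi/n$, generalized local complementation yields a graph
$G$ on exactly $N$ vertices, independent of $\Cout$, such that
$(G,\Cin\sqsubset\Cout)$ has distance at least $dd'$. The graph is explicit
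when $dd'\le\sqrt{n'}/(8n)$. If $dd'>C_p\,n\Phi$, no graph on $N$ vertices
does this for all outer codes of distance at least $d'$.
\item For every $d'$, distance $dd'$ is reached with
$O(dd'\log(eN/dd'))$ extra vertices. If the inner graph state has distance
$\Omega(n)$ and $dd'\ge2^{-n}N$, then $O(dd')$ suffice. For each
$\varepsilon>0$ there are such inner codes, and stabilizer outer codes, for
which every graph needs at least $(1-\varepsilon)dd'$ extra vertices.
\item The subspace obtained by composing the encoder of $\Qin$ with that of a
pure outer quantum code of distance at least $2$ is locally equivalent to a
CWS code only if $\Qin$ is locally equivalent to a stabilizer code.
\end{enumerate}}

The classical code of an outer CWS code of distance $d'$ has distance at least
$d'$, so the outer codes of \cite{BCGSZ} are admissible. Classical outer codes
can also be much larger than quantum ones, and this gives a gain even for
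linear $\Cin$ (Corollary~\ref{cor:rs}). Part 3 explains why we keep the
classical code and the distance of the concatenation but not the subspace.

Sec.~\ref{sec:ex} gives an example and states the rule, and
Sec.~\ref{sec:pre} fixes notation. The three parts of the main result are
proved in Secs.~\ref{sec:same}, \ref{sec:extra} and~\ref{sec:sub}.
Sec.~\ref{sec:gen} treats generalized concatenation, and Sec.~\ref{sec:end}
lists what remains open.

\section{A simple example and the rule}\label{sec:ex}

\subsection{Concatenating the $((5,6,2))$ code}

The $((5,6,2))$ code has the pentagon as its graph. Its classical code
consists of $00000$ and the cyclic shifts of $11010$ \cite{CSSZ}. Label the
six words by $\mathbb{Z}_6$, and let $\Cout$ be the set of words of length
$n'$ with sum zero. We aim at distance $dd'=4$.

Take first $n'$ disjoint pentagons. An error that changes one codeword into
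another must affect two pentagons, with weight at least $2$ on each. However,
the operator $Z_5X_1Z_2$ on a single pentagon multiplies the basis state with
label $c$ by $(-1)^{c_1}$. This is a logical error of weight $3$.

Every stabilizer of the pentagon of weight $3$ has an odd number of factors
$X$ or $Y$. It therefore suffices to record one parity in a safe place. Add
the ten vertices of a $[[10,1,4]]$ graph code \cite{CRSS,Sch}, whose classical
code is $\{0,a\}$. Join every pentagon vertex to every vertex in the support
of $a$, and extend the classical codewords by ten zeros. The harmful errors
now produce the pattern $a$ on the new vertices, and no error of weight below
$4$ on those vertices can cancel it. Theorem~\ref{thm:guard} confirms that the
result is a $((5n'+10,\,6^{n'-1},\,\ge4))$ CWS code.

\subsection{The rule}

We identify a graph with its adjacency matrix, which is symmetric over $\F_p$
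with zero diagonal. Vectors are columns. Let $f_i$ be column $i$ of a graph
$F$, and let $v$ vanish on $i$ and its neighbors. Generalized local
complementation at $(i,v)$ replaces $F$ by $F+vf_i^T+f_iv^T$ \cite{BCGSZ}.

\begin{procedure}\label{pro:glc}
(Graph concatenation.) We are given graphs $G_j$, called blocks, and matrices
$L_j$ whose columns are indexed by the vertices of $G_j$. We are also given an
outer graph $\Gamma$ with one auxiliary vertex for each row of each $L_j$, and
with no edge between two rows of the same $L_j$.
\begin{enumerate}
\item Form the disjoint union of $\Gamma$ and the blocks.
\item For each auxiliary vertex $i$, apply generalized local complementation
at $(i,v_i)$, where $v_i$ is the corresponding row placed on its block.
\item Delete the auxiliary vertices.
\end{enumerate}
\end{procedure}

\begin{lemma}\label{lem:glc}
The resulting graph is $\bigoplus_jG_j+\Lambda^T\Gamma\Lambda$, where
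$\Lambda=\bigoplus_jL_j$.
\end{lemma}
\begin{proof}
Since $F_{ii}=0$, the operation at $(i,v_i)$ is $F\mapsto T_iFT_i^T$ with
$T_i=I+v_ie_i^T$. The product of the $T_i$ is $I+\sum_iv_ie_i^T$, because no
$v_i$ has an auxiliary coordinate. Apply this product to the disjoint union
and restrict to the blocks.
\end{proof}

In \cite{BCGSZ}, $L_j$ is a generator matrix of $\Cin$ and $\Gamma$ is the
graph of the outer quantum code. We keep the procedure but choose $L_j$ and
$\Gamma$ differently.

\section{Graph states, CWS codes, and error patterns}\label{sec:pre}

Let $\omega=e^{2\pi i/p}$, $X\ket r=\ket{r+1}$ and $Z\ket r=\omega^r\ket r$.
The graph state $\ket G$ has amplitudes proportional to $\omega^{q(z)}$, where
$q(z)=\sum_{i<j}G_{ij}z_iz_j$. The CWS code $(G,\C)$ is spanned by the
orthonormal states $Z^c\ket G$ with $c\in\C$. We always assume $|\C|\ge2$ and
write $d(G,\C)$ for the distance.

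We write $(u,v)$ for the error $X^uZ^v$. Its weight is the number of positions
where $u$ or $v$ is nonzero, and its \emph{pattern} is $v-Gu$. The identity
\begin{equation}
X^uZ^v\,Z^c\ket G=\omega^{q(u)-u\cdot(v+c)}\,Z^{c+v-Gu}\ket G
\end{equation}
gives the following standard criterion \cite{CSSZ,CZC}.

\begin{lemma}\label{lem:det}
The code $(G,\C)$ detects $(u,v)$ if and only if either the pattern is not in
$\C-\C$, or the pattern is zero and $u\cdot c$ is constant on $\C$.
\end{lemma}

In particular, $\Delta$ contains no vector of weight one, so $\eta\ge p^{-n}$.

Vectors in $\F_p^N$ are split into $n'$ blocks of length $n$, and
$G_0=I_{n'}\otimes\Gin$ is the disjoint union of the inner graphs. For
$\C\subseteq\Cin^{n'}$, let $\dind(\C)$ be the least weight of an error whose
pattern under $G_0$ is a nonzero element of $\C-\C$. The code
$\Cin\sqsubset\Cout$ is obtained by replacing the letters of $\Cout$ with
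words of $\Cin$ through any bijection. A nonzero difference of its words has
at least $d'$ nonzero blocks, and each of these requires an error of weight at
least $d$. Hence
\begin{equation}\label{eq:ind}
\dind(\Cin\sqsubset\Cout)\ge dd'.
\end{equation}

We use two elementary estimates. First,
$\sum_{w\le t}\binom Nw\le(eN/t)^t$ for $0<t\le N$. Second, let $G$ be a
uniformly random graph on $m$ vertices and let $u\ne0$. Then
\begin{equation}\label{eq:rand}
\Pr[Gu=v]\le p^{1-m}\quad\text{for every }v,
\end{equation}
because if $u_i\ne0$, the coordinates of $Gu$ other than $i$ are independent
and uniform.

\section{Concatenation without extra vertices}\label{sec:same}

\subsection{Two constructions}

In this section every $L_j$ is the identity. By Lemma~\ref{lem:glc},
$G=G_0+\Gamma$, where $\Gamma$ has no edge inside a block. The aim is to make
every light error with $u\ne0$ produce a pattern outside $\Delta$ in some
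block. The first construction adapts the use of graphs without four-cycles in
\cite{KK}. The second adapts the random graph argument of \cite{AK}.

\begin{theorem}\label{thm:same}
Let $D$ be a positive integer with
\[
\text{(a) } D\le\frac{\sqrt{n'}}{8n}\qquad\text{or}\qquad
\text{(b) } D\le\frac{c_p\,\eta n'}{n}.
\]
Then there is an outer graph $\Gamma$ such that
$d(G_0+\Gamma,\C)\ge\min\{D,\dind(\C)\}$ for every $\C\subseteq\Cin^{n'}$.
In case (a), $\Gamma$ is explicit and depends only on $n$, $n'$ and $D$.
\end{theorem}

\begin{proof}
An error with $u=0$ has the same pattern under $G$ as under $G_0$. It is
therefore detected if its weight is below $\dind(\C)$. It remains to ensure
that each error of weight below $D$ with $u\ne0$ has a block of its pattern
outside $\Delta$.

(a) Choose a prime $\ell$ with $2nD\le\ell<4nD$, and take the
Erd\H{o}s--Tur\'an set \cite{ET}
\[
S=\{2\ell a+(a^2\bmod\ell):0\le a<\ell\}.
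\]
A sum of two elements determines $a+b$ and $a^2+b^2\bmod\ell$, hence the pair
$\{a,b\}$. All such sums are below $4\ell^2\le n'$. So every nonzero element
of $\mathbb{Z}_{n'}$ is a difference of elements of $S$ in at most one way.

Pick disjoint subsets $S_1,\dots,S_n\subseteq S$ of size $2D$. Denote the
vertices by $(j,i)$, with block $j\in\mathbb{Z}_{n'}$ and position
$1\le i\le n$. In $\Gamma$, join $(j,i)$ to $(j',i)$ by an edge with label $1$
whenever $j\ne j'$ and $j+j'\in S_i$.

Each vertex has neighbors in at least $2D-1$ blocks, one in each. Two distinct
vertices $(j,i)$ and $(j',i')$ both have neighbors in at most one block.
Indeed, such a block equals $s-j=s'-j'$ with $s\in S_i$ and $s'\in S_{i'}$.
For $j\ne j'$ there is at most one solution, and for $j=j'$ there is none.

Now let $(u,v)$ have weight $w<D$, and let $u_{(j,i)}\ne0$. Consider the
blocks containing a $\Gamma$-neighbor of $(j,i)$. At most $w$ of them meet the
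support of the error. At most $w-1$ contain a $\Gamma$-neighbor of another
vertex in the support of $u$. Since $2w-1<2D-1$, some block is of neither
kind. The pattern there has weight one, so it is not in $\Delta$.

(b) Choose all entries of $\Gamma$ between different blocks independently and
uniformly. Fix an error whose block $u_j$ is nonzero. The vectors
$\Gamma_{lj}u_j$ with $l\ne j$ are independent and uniform, and hence so are
the blocks $l\ne j$ of the pattern. They all lie in $\Delta$ with probability
$(1-\eta)^{n'-1}\le e^{-\eta n'/2}$.

Put $\delta=c_p\eta/n^2$, so that $D\le\delta N$. There are at most
$(ep^2/\delta)^{\delta N}$ errors of weight below $D$. Using $\eta\ge p^{-n}$
and $2\ln n\le n$, the logarithm of this number is at most
\[
\frac{c_p\eta n'}{n}\Bigl(\ln\frac{ep^2}{c_p}+2\ln n+n\ln p\Bigr)
\le c_p\,\eta n'\ln\frac{e^2p^3}{c_p}.
\]
For small enough $c_p$ this is less than $\eta n'/2$, and a union bound
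finishes the proof.
\end{proof}

Taking $D=dd'$, using Eq.~(\ref{eq:ind}) and decreasing $c_p$ gives the
positive half of Part 1. A Reed--Solomon outer code gives the following.

\begin{corollary}\label{cor:rs}
If $K$ is a prime power and $(8ndd')^2\le n'\le K$, there is an explicit
$((nn',K^{n'-d'+1},\ge dd'))_p$ CWS code with classical code
$\Cin\sqsubset\Cout$.
\end{corollary}

An outer quantum code of length $n'$ and distance $d'$ has dimension at most
$K^{n'-2d'+2}$, by the quantum Singleton bound \cite{Rains}.
Corollary~\ref{cor:rs} thus exceeds every ordinary concatenation with the same
inner code and the same $n'$ and $d'$ by a factor of at least $K^{d'-1}$.
It applies, for instance, to the nonadditive $((64,2^{35},8))$ code of
\cite{GR} when $2^{24}d'^2\le n'\le2^{35}$.

\subsection{The obstruction}

Both terms of $\Phi$ are necessary. A graph of large distance scrambles light
errors so well that their patterns look uniform on each block. Then only a
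small fraction of the blocks falls outside the difference set, and these can
be repaired by $Z$ errors.

\begin{lemma}\label{lem:obs}
Let $\Delta_0\subseteq\F_p^n\setminus\{0\}$ have size at least
$(1-\eta_0)p^n$, where $\eta_0<1-1/p$. Let $G$ be any graph on $N$ vertices,
and let $D\le N$. Suppose that every $x\in\Delta_0^{n'}$ is a difference of
two words of some code $\C_x$ with $d(G,\C_x)\ge D$. Then
\begin{equation}
D\le\eta_0N+\sqrt{\lambda N}+n,\qquad\text{where }\lambda=n\ln p+\ln N .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $D>n+\sqrt{\lambda N}$. Then $\epsilon=\sqrt{\lambda/N}<1$.

Let $y\ne0$ be supported on one block. The set $\Delta_0$ is too large to lie
in a hyperplane, so $y\cdot x\ne0$ for some $x\in\Delta_0^{n'}$. By
Lemma~\ref{lem:det}, $(G,\C_x)$ does not detect $(y,Gy)$. Therefore
\begin{equation}
\wt(Gy)\ge D-n>\lambda/\epsilon .
\end{equation}

Choose $u$ with independent coordinates, each equal to $0$ with probability
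$1-\epsilon$ and otherwise uniform in $\F_p$. Since $G$ is symmetric, every
$y$ as above satisfies
\[
\mathbb{E}\,\omega^{y\cdot Gu}=(1-\epsilon)^{\wt(Gy)}\le e^{-\lambda}
=p^{-n}/N .
\]
By Fourier inversion, each block of $-Gu$ takes each value with probability
within $p^{-n}/N$ of $p^{-n}$. So it lies outside $\Delta_0$ with probability
at most $\eta_0+1/N$.

Choose $v$, supported on the blocks where this happens, so that
$x=v-Gu\in\Delta_0^{n'}$. The code $(G,\C_x)$ does not detect $(u,v)$, so this
error always has weight at least $D$. Its expected weight is at most
$\epsilon N+\eta_0N+1$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that a graph $G$ on $N$ vertices satisfies
$d(G,\Cin\sqsubset\Cout)\ge D$ for every two-word outer code of distance $n'$.
Then $D\le C_p\,n\Phi$.
\end{theorem}

\begin{proof}
If $\eta\ge1/4$, use $D\le N\le4\eta N$. Otherwise take
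$\Delta_0=\Delta\setminus\{0\}$ and $\eta_0=2\eta$. Each $x\in\Delta_0^{n'}$ is
the difference of two words of $\Cin^{n'}$ that differ in every block, so
Lemma~\ref{lem:obs} applies. If $N\le p^{4n}$, then
$\sqrt{\lambda N}\le n\sqrt{5n'\ln p}$. If $N>p^{4n}$, then
$\lambda\le\frac54\ln N\le\sqrt N$, and so
$\sqrt{\lambda N}\le N^{3/4}\le p^{-n}N\le\eta N$.
\end{proof}

This completes Part 1. For every inner code and every outer length, the
threshold lies between $\lfloor c_p\Phi/n\rfloor$ and $C_pn\Phi$. The remaining
factor $O(n^2)$ should be compared with $\eta$, which can be exponentially
small in $n$.

\section{Concatenation with extra vertices}\label{sec:extra}

\subsection{The construction}

We now generalize the example of Sec.~\ref{sec:ex}. Protecting a small
register by a second stabilizer code is the idea behind the combination codes
of Lai and Brun \cite{LB}; see \cite{SHB} for entanglement-assisted CWS codes.
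Here the register stores parities of the harmful inner stabilizers.

Let the rows of $L$ be a basis of the linear span of $\Delta$, and put
$\bL=I_{n'}\otimes L$. If $\bL u=0$, then $u\cdot c$ is constant on
$\Cin^{n'}$. Let $d_0$ be the least weight of an error $(u,\Gin u)$ with
$Lu\ne0$. Then $d\le d_0\le n$, and $d_0$ is at least the distance of the
inner graph state. For a target distance $D\le dn'$, define
\begin{equation}
\mathcal{Y}=\{\bL u:\ \bL u\ne0,\ \wt(u,G_0u)<D\}.
\end{equation}

\begin{procedure}\label{pro:guard}
(Graph concatenation with a guard block.) If $\mathcal Y$ is empty, set $m=0$
and $G=G_0$. Otherwise:
\begin{enumerate}
\item Choose a matrix $B$ with $s$ rows such that $By\ne0$ for all
$y\in\mathcal Y$.
\item Choose an $[[m,s,\ge D]]_p$ graph code, called the guard, with graph
$G_g$ and $s\times m$ generator matrix $A$.
\item Apply Procedure~\ref{pro:glc} to $n'$ blocks $(\Gin,L)$ and one block
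$(G_g,A)$. The outer graph is bipartite, with $B$ giving the edges between the
rows of $A$ and the rows of $\bL$.
\end{enumerate}
\end{procedure}

By Lemma~\ref{lem:glc}, the result is
\begin{equation}
G=\begin{pmatrix}G_0&\bL^TB^TA\\ A^TB\bL&G_g\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:guard}
For every $\C\subseteq\Cin^{n'}$,
\[
d(G,\C\times\{0^m\})\ge\min\{D,\dind(\C)\}.
\]
The choices in Procedure~\ref{pro:guard} can be made so that
\begin{equation}\label{eq:m}
m\le C_p\,D\,\min\Bigl\{\ln\frac{eN}{D},\ \frac{n+\ln(eN/D)}{d_0}\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Consider an error of weight below $\min\{D,\dind(\C)\}$, with part $(u,v)$ on
the inner blocks and part $(u_g,v_g)$ on the guard. Suppose its pattern lies
in $(\C-\C)\times\{0\}$. We show that it acts as a scalar.

On the guard we have $v_g-G_gu_g=A^TB\bL u$. The right side is a word of the
guard's linear classical code, and the guard detects $(u_g,v_g)$. By
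Lemma~\ref{lem:det}, both sides vanish and $Au_g=0$. Since $A$ has rank $s$,
we get $B\bL u=0$.

As $Au_g=0$, the pattern on the inner blocks is $v-G_0u$. It lies in $\C-\C$,
so it is zero by the definition of $\dind$. Thus $\wt(u,G_0u)<D$ and
$B\bL u=0$, which forces $\bL u=0$. Hence $u\cdot c$ is constant on $\C$, and
the error is detected. When $\mathcal Y$ is empty, this paragraph alone gives
the result.

We turn to the size of the guard. A random $B$ with
$s=\lfloor\log_p|\mathcal Y|\rfloor+1$ rows succeeds with positive
probability. For the guard, choose $G_g$ and an $(m-s)\times m$ matrix $H$
uniformly at random. By Eq.~(\ref{eq:rand}), a fixed nonzero error has its
pattern in $\ker H$ with probability at most $p^{1-m}+p^{s-m}$. There are at
most $(ep^2m/D)^D$ errors of weight below $D$, so a union bound succeeds for
some $m=O(s+D)$. Any $s$-dimensional subspace of $\ker H$ then serves as the
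classical code.

Finally we bound $|\mathcal Y|$ in two ways. Counting vectors $u$ of weight
below $D$ gives $|\mathcal Y|\le(epN/D)^D$. Also, each $y\in\mathcal Y$ has at
most $t=D/d_0\le n'$ nonzero blocks, so $|\mathcal Y|\le(en'p^n/t)^t$. Since
$d_0\le n$, these bounds give Eq.~(\ref{eq:m}).
\end{proof}

With $D=dd'$ this proves the upper bounds of Part 2.

\subsection{Extra vertices are necessary}

Theorem~\ref{thm:conv} concerns one graph serving all outer codes. We now fix
a single outer code, which comes from a stabilizer code, and allow the graph to
depend on everything.

\begin{theorem}\label{thm:low}
Let $p=2$, let $n$ be a sufficiently large multiple of $10$, and put $k=0.9n$
and $d=\lceil n/200\rceil$. There is an $((n,2^k,\ge d))$ CWS code with
$d_0>n/10$, together with a labeling of $\Cin$ by $\F_2^k$, such that the
following holds. For every $n'\ge200$ there is a stabilizer code
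$(G_{\rm out},\Cout)$ on $n'$ blocks of $k$ qubits, of rate above $0.95$ and
block distance at least $d'=\lfloor n'/100\rfloor$, for which every graph $G$
on $N+m$ vertices satisfies
\begin{equation}\label{eq:low}
d\bigl(G,(\Cin\sqsubset\Cout)\times\{0^m\}\bigr)
\le m+2^{-0.03n}N+\sqrt{\lambda N}+n .
\end{equation}
\end{theorem}

\begin{proof}
Write $K=2^k$ and $\ell=2^{n/2}$. We construct the inner code, the labeling
and the outer code in turn.

\begin{fact}\label{f1}
There are an inner code as stated and a set
$\Delta_0\subseteq\F_2^n\setminus\{0\}$ of density at least $1-2^{-0.03n}$
such that each $x\in\Delta_0$ is the sum of $\ell$ disjoint pairs of words of
$\Cin$.
\end{fact}

The number of errors of weight at most $\delta n$ is at most
$2^{n(H_2(\delta)+\delta\log_23)}$, where $H_2$ is the binary entropy and
$\delta\le3/4$. This is below $2^{0.63n}$ for $\delta=1/10$ and below
$2^{0.06n}$ for $\delta=1/200$. By Eq.~(\ref{eq:rand}), some graph $\Gin$
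gives a nonzero pattern to every nonzero error of weight at most $n/10$. Let
$P$ be the set of patterns of errors of weight below $d$, including $0$. Put
$\gamma=K|P|2^{-n}\le2^{-0.04n}$.

Draw $K$ words independently and uniformly. Call a word bad if its sum with
another drawn word lies in $P$. Each word is bad with probability at most
$\gamma$. The sums of the $\binom K2$ pairs are uniform and pairwise
independent. So the number of pairs with a given sum $x$ has mean
$\mu=\binom K22^{-n}\ge2^{0.8n-2}$ and variance at most $\mu$. It is below
$\mu/2$ with probability at most $4/\mu$.

The expected number of pairs containing a bad word is at most
$2\gamma\mu2^n$. Hence the expected fraction of vectors $x$ that are the sum
of more than $\mu/4$ such pairs is at most $8\gamma$. For some outcome, all but
a fraction $4/\mu+8\gamma\le2^{-0.03n}$ of the vectors $x$ are therefore the
sum of at least $\mu/4\ge\ell$ pairs of good words. Let $\Delta_0$ consist of
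these $x$. Good words are distinct, so $0\notin\Delta_0$ and pairs with the
same sum are disjoint.

Delete the bad words. Then add new words one at a time, avoiding sums in $P$,
until there are $K$ of them. This is possible because $\gamma<1$. By
Lemma~\ref{lem:det}, the resulting code has distance at least $d$. This proves
Fact~\ref{f1}.

For each $x\in\Delta_0$, fix $\ell$ such pairs and order each pair. Given a
labeling of $\Cin$, let $R_x\subseteq\F_2^k\times\F_2^k$ be the set of their
labels, and put
\[
\widehat R_x(\alpha,\beta)=\frac1\ell\sum_{(a,b)\in R_x}
(-1)^{\alpha\cdot a+\beta\cdot b}.
\]

\begin{fact}\label{f2}
Some labeling satisfies $|\widehat R_x(\alpha,\beta)|\le2^{-0.2n}$ for all
$x\in\Delta_0$ and all $(\alpha,\beta)\ne(0,0)$.
\end{fact}

Choose the labeling uniformly, and reveal the $\ell$ pairs in turn. Given the
earlier pairs, the next one is uniform on a set that omits at most $4\ell K$
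of the $K^2$ possibilities. Its sign therefore has conditional mean at most
$8\ell/K=8\cdot2^{-0.4n}$ in absolute value. Apply Azuma's inequality with
increments bounded by $2$. The average sign deviates from the average of these
means by more than $2^{-0.2n-1}$ with probability at most
$2\exp(-2^{0.1n-5})$. A union bound over at most $2^{3n}$ triples
$(x,\alpha,\beta)$ proves Fact~\ref{f2}.

\begin{fact}\label{f3}
There is an outer code as stated, with $\Cout=\ker H$, where $H$ has
$s=\lfloor0.04N\rfloor$ rows and every nontrivial combination of these rows has
at least $n'/2$ nonzero blocks.
\end{fact}

Choose $H$ and a graph $G_{\rm out}$ on $kn'$ vertices uniformly at random.
The condition on the rows fails with probability at most
$2^{s+n'}K^{-n'/2}\le2^{n'-0.41N}$. At most
$2^{n'}K^{2d'}\le2^{n'+0.018N}$ errors are supported on fewer than $d'$ blocks.
Each nonzero one has its pattern in $\ker H$ with probability at most
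$2^{1-0.9N}+2^{-s}$. Since $n'=N/n$ and $n$ is large, the total failure
probability is below $1$. The rate is at least $1-0.04/0.9>0.95$. This proves
Fact~\ref{f3}.

Now let $\C=\Cin\sqsubset\Cout$ and fix $x\in\Delta_0^{n'}$. Draw
$(a_j,b_j)$ uniformly from $R_{x_j}$, independently for each block. With
$\alpha$ and $\beta$ ranging over the row space of $H$,
\[
\Pr[Ha=Hb=0]=2^{-2s}\sum_{\alpha,\beta}\prod_j\widehat R_{x_j}(\alpha_j,\beta_j)
\ge2^{-2s}\bigl(1-2^{2s}\,2^{-0.1N}\bigr)>0 .
\]
Here the term $\alpha=\beta=0$ equals $1$, and every other term has at least
$n'/2$ factors bounded by Fact~\ref{f2}. So there are $a,b\in\Cout$ whose
encodings differ by $x$. We conclude that $\Delta_0^{n'}\subseteq\C-\C$.

Let $G'$ be the subgraph of $G$ induced on the first $N$ vertices.
Lemma~\ref{lem:obs}, with $\C_x=\C$ for all $x$, gives an error of weight at
most $2^{-0.03n}N+\sqrt{\lambda N}+n$ that $(G',\C)$ does not detect. Cancel
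its pattern on the $m$ extra vertices by $Z$ errors. The resulting error is not
detected by $(G,\C\times\{0^m\})$, which proves Eq.~(\ref{eq:low}).
\end{proof}

For these codes $dd'\ge N/40000$. Given $\varepsilon>0$, take $n$ large and
then $n'$ large. By Eq.~(\ref{eq:low}), reaching any distance $D$ with
$N/n\le D\le dd'$ requires $m\ge(1-\varepsilon)D$. By Eq.~(\ref{eq:m}),
$m=O(D)$ suffices, with an absolute constant. This completes Part 2.

\section{The concatenated subspace}\label{sec:sub}

It remains to consider the subspace $\Q_c=V^{\otimes n'}\Q_{\rm out}$. Here
$V$ is any isometry from $\mathbb{C}^K$ onto $\Qin$, and $\Q_{\rm out}$ is an
$((n',K',d'))_K$ quantum code. We assume that $\Q_{\rm out}$ is pure, meaning
that its states are maximally mixed on any $d'-1$ positions. A local unitary
is a tensor product of one-qupit unitaries.

The next proof applies a known multiplicative fidelity bound for stabilizer
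measurements \cite{ZKBV}; see also \cite{Veitch}. We include the short
argument.

\begin{theorem}\label{thm:sub}
Suppose that no local unitary maps $\Qin$ to a stabilizer code. Then there is
a constant $\beta<1$, depending only on $\Qin$, such that
\[
|\langle\phi|U|\psi\rangle|\le\beta^{\,d'-1}
\]
for every unit vector $\psi\in\Q_c$, every local unitary $U$ and every
stabilizer state $\phi$.
\end{theorem}

\begin{proof}
Let $\rho$ be the normalized projector onto $\Qin$. Let $\mathcal S$ be the
finite set of normalized projectors onto $n$-qupit stabilizer codes of all
dimensions. Measure each qupit of a block in a uniformly random one of the
$p+1$ Pauli eigenbases, and record the bases and outcomes. The resulting
distribution $P_\sigma$ determines the state $\sigma$. Define
\[
\beta=\max_{\sigma\in\mathcal S,\ W\text{ local}}\
\sum_o\sqrt{P_\sigma(o)\,P_{W\rho W^\dagger}(o)} .
\]
Each sum is below $1$ by hypothesis, so $\beta<1$ by compactness.

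Measure the first $d'-1$ blocks one after another. For $U\psi$, purity shows
that these blocks are in a product of states $W_j\rho W_j^\dagger$. For $\phi$,
the state conditioned on earlier records is a stabilizer state, so its
reduction to the next block lies in $\mathcal S$. Let $P$ and $P'$ be the two
distributions of the whole record. Summing from the last block to the first
gives $\sum_o\sqrt{P(o)P'(o)}\le\beta^{d'-1}$. By the Cauchy--Schwarz
inequality, this sum is at least $|\langle\phi|U|\psi\rangle|$.
\end{proof}

A CWS code is spanned by stabilizer states, so Part 3 follows. Conversely, if
$\Qin$ is locally equivalent to a stabilizer code, then by \cite{BCGSZ} a
suitable $V$ makes $\Q_c$ locally equivalent to a CWS code for every CWS outer
code. Theorem~\ref{thm:sub} applies whenever $K$ is not a power of $p$. Its
hypothesis concerns the subspace because a nonlinear $\Cin$ can still describe
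a code that is locally equivalent to a stabilizer code \cite{CCSSZ}.

\section{Generalized concatenated codes}\label{sec:gen}

Theorems~\ref{thm:same} and~\ref{thm:guard} hold for all subsets of
$\Cin^{n'}$, so the same graphs serve for multilevel constructions. Take $r$
nested partitions of $\Cin$, the last one into single words. The $i$th digit
of a word selects a part within a level-$i$ subcode, and the level-$1$ subcode
is $\Cin$. Suppose that each level-$i$ subcode, with the graph $\Gin$, has
distance at least $d_i$. Let $\C_{gc}$ consist of the words whose $i$th digits
form a word of a classical outer code of distance $d_i'$, for every $i$. None
of these codes or partitions needs to be linear.

\begin{corollary}
The graphs of Theorems~\ref{thm:same} and~\ref{thm:guard} turn $\C_{gc}$
(padded with zeros in the second case) into a CWS code of distance at least
$\min\{D,d_1d_1',\dots,d_rd_r'\}$.
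\end{corollary}

\begin{proof}
Given two distinct words, let $i$ be the first level at which their outer
words differ. In at least $d_i'$ blocks they are distinct words of a common
level-$i$ subcode. Hence $\dind(\C_{gc})\ge\min_id_id_i'$.
\end{proof}

In \cite{GSSSZ,GSZ}, the corresponding minimum contains the distance of the
innermost code or graph state, which is at most $n$. Here that term is replaced
by $D$, which can grow with the total length.

\section{Conclusion and discussion}\label{sec:end}

Graph concatenation does not need a linear inner code, and the outer code can
be classical. The price of this generality is governed by the difference set
of the inner code. It is zero for distances up to about $\eta n'+\sqrt{n'}$,
and beyond that point it can be proportional to the distance.

These results concern the reach of the method. We do not claim to improve the
quantum Gilbert--Varshamov bound or the tables of short codes. For a linear
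inner code and a quantum outer code, the construction of \cite{BCGSZ} remains
the one that needs no extra vertices at any distance.

Three questions remain. The first is to close the factor $O(n^2)$ between
Theorems~\ref{thm:same} and~\ref{thm:conv}. The second is to make
Theorem~\ref{thm:same}(b) explicit, a problem that is also posed for linear
codes in \cite{AK}. The third is whether the logarithm in Eq.~(\ref{eq:m}) is
necessary when the inner graph state has small distance.

\end{document}
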